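# Fragmenting Gibbs partitions with log-convex weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\alpha\in[-1,1)$ and every $n\ge1$, the Gibbs partitions of type $\alpha$ of $\{1,\dots,n\}$ conditioned to have $k=1,\dots,n$ blocks are the marginals of a Markov chain which splits one block at each step. This answers, for the whole Pitman–Yor range $0\le\alpha<1$, the question left open by Goldschmidt, Martin and Spanò when they solved Pitman's problem on fragmenting random permutations. The statement fails for $\alpha\le-8$. It follows that for every stable index, the jumps of a subordinator conditioned to reach $1$ at time $\ell$ can be realized as a refining process in $\ell$, as Aldous and Pitman had shown for index $1/2$.

The same method shows that the connected components of uniform random forests on $n$ labelled vertices can be coupled as a coalescent. The proofs adapt Fleurat's construction of increasing couplings for random compositions.

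## 1 Introduction

In his Saint-Flour lectures, Pitman [Pit06, Problem 1.5.7] asked whether uniform permutations of $[n]=\{1,\dots,n\}$ with $k$ cycles, $1\le k\le n$, can be coupled so that their cycle partitions satisfy
$$\Pi_1\succeq\Pi_2\succeq\dots\succeq\Pi_n,$$
where $\pi\succeq\pi'$ means that $\pi'$ refines $\pi$. Goldschmidt, Martin and Spanò [GMS08] showed that they can.

These partitions are the case $\alpha=0$ of a family indexed by $\alpha<1$, which contains all Pitman–Yor partitions conditioned on their number of blocks. For general $\alpha$, the authors of [GMS08] coupled the least elements of the blocks, but not the blocks themselves. The same question for arbitrary block weights is the subject of the work of Berestycki and Pitman [BP07].

We give a sufficient condition based on *log-convexity*, and verify it for all $\alpha\ge-1$. We then apply it to uniform random forests.

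### 1.1 Context

**Gibbs partitions.** Let $\mathbf w=(w_1,w_2,\dots)$ be a positive sequence, and set
$$W(z)=\sum_{j\ge1}w_jz^j,\qquad Z_{n,k}=\frac1{k!}[z^n]W(z)^k,\qquad n,k\ge0 .$$
For $1\le k\le n$, the *Gibbs distribution* on partitions $\pi$ of $[n]$ into $k$ blocks is
$$\mathbf P_{n,k}(\pi)=\frac{1}{n!\,Z_{n,k}}\prod_{B\in\pi}|B|!\,w_{|B|}.$$
We say that $\mathbf w$ is *fragmentable* if for every $n$ there is a Markov chain $\Pi_1\succeq\dots\succeq\Pi_n$ in which $\Pi_k$ has law $\mathbf P_{n,k}$. Each step of such a chain splits one block in two.

**The weights of type $\alpha$.** Write $(x)_j=x(x+1)\cdots(x+j-1)$. For $\alpha<1$, let
$$w^\alpha_j=\frac{(1-\alpha)_{j-1}}{j!},\qquad j\ge1 .$$
Gnedin and Pitman [GP05] showed that, up to rescaling and limiting cases, these are the only block weights of infinite exchangeable Gibbs partitions.

**Earlier results.** Berestycki and Pitman construct fragmentations whose time reversal merges two blocks with a probability affine in the sum of their sizes. This is possible for a specific family of weights, which includes those of Poisson, binomial and negative binomial Bienaymé–Galton–Watson forests. Table 1 lists the values of $\alpha$ for which, to our knowledge, a fragmentation had been constructed, and the classical counterexample.

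| Weights | Model | Fragmentable | Reference |
|---|---|---|---|
| $\alpha=1/2$ | forests of binary trees | yes | [BP07] |
| $\alpha=0$ | cycles of permutations | yes | [GMS08] |
| $\alpha=-1$ | Kingman's coalescent | yes | see [BP07] |
| $w_j=1/j!$ ($\alpha=-\infty$) | uniform set partitions | no | [Spe74] |

*Table 1: Previously known cases.*

**Fleurat's couplings.** Building on work of Luczak and Winkler [LW04], Fleurat [Fle24] couples random compositions of $n$ and $n+1$ by removing their first part. The remainder belongs to the same family and is handled by induction. What is left is a one-dimensional coupling problem, solved through inequalities between ratios of partition functions.

We use this scheme with $n$ fixed and $k$ varying. The first part now changes by the size of a whole block instead of one unit. The one-dimensional problem therefore becomes a triangular linear system, and we must show that its solution takes values in $[0,1]$.

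### 1.2 Main results

**Main result on partitions of type $\alpha$.**

**Theorem 1.** *The sequence $\mathbf w^\alpha$ is fragmentable for every $\alpha\in[-1,1)$. It is not fragmentable for any $\alpha\le-8$.*

**Extension to infinite partitions.** Fix $\alpha\in(0,1)$ and let $\sigma$ be the subordinator with Laplace exponent $\lambda^\alpha$. For $\ell>0$, let $\mathbf{PK}_{\alpha,\ell}$ be the law of the exchangeable partition of $\mathbb N$ whose block frequencies are the jumps of $\sigma$ on $[0,\ell]$ given $\sigma_\ell=1$. We use the following facts from [Pit03; GP05].

1. Under $\mathbf{PK}_{\alpha,\ell}$, the restriction to $[n]$, given that it has $k$ blocks, has law $\mathbf P_{n,k}$ with weights $\mathbf w^\alpha$.
2. The number of blocks of this restriction is almost surely asymptotic to $\ell n^\alpha$.
3. The law $\mathbf{PK}_{\alpha,\ell}$ depends continuously on $\ell$.
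4. For $\theta>-\alpha$, the Pitman–Yor $(\alpha,\theta)$ partition is the mixture of these laws with a density proportional to $\ell^{\theta/\alpha}g_\alpha(\ell)$, where $g_\alpha$ is the Mittag-Leffler density.

**Theorem 2.** *For every $\alpha\in(0,1)$ there is a process $(\Pi(\ell))_{\ell>0}$ such that $\Pi(\ell)$ has law $\mathbf{PK}_{\alpha,\ell}$ and $\Pi(\ell)\succeq\Pi(\ell')$ whenever $\ell\le\ell'$. Likewise, the Pitman–Yor $(\alpha,\theta)$ partitions, $\theta>-\alpha$, can be coupled so that they refine as $\theta$ increases.*

For $\alpha=1/2$, such a process is the fragmentation of Aldous and Pitman [AP98]. Miermont and Schweinsberg [MS03] proved that for $\alpha\neq1/2$ no *self-similar* fragmentation has these marginals. Theorem 2 shows that a refining process exists nonetheless. For Pitman–Yor partitions, a refinement from $\theta$ to $\theta+1$ is due to Dong, Goldschmidt and Martin [DGM06].

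**A criterion for general weights.** A positive sequence $(x_j)$ is *log-convex* if $x_{j+1}/x_j$ is non-decreasing, and *log-concave* if this ratio is non-increasing. Our general condition is Proposition 2.4. The following special case is easy to check.

**Theorem 3.** *If $(w_j)_{j\geq1}$ is log-convex and $(jw_j)_{j\geq1}$ is log-concave, then $\mathbf w$ is fragmentable.*

This covers, for instance, random permutations in which a cycle of length $j$ has weight $j^\gamma$, for any $\gamma\in[0,1]$.

**Application to uniform random forests.** Let $F(n,m)$ be uniform among the acyclic graphs on $[n]$ with $m$ edges. This model has a phase transition comparable to that of the Erdős–Rényi graph [ŁP92; MY18]. In contrast with that graph, no monotone coupling in $m$ is known; see the discussion in [MY18]. We construct one for the components.

**Theorem 4.** *For every $n\ge1$, the partitions of $[n]$ into the connected components of $F(n,m)$, $0\le m\le n-1$, are the marginals of a Markov chain which merges two blocks at each step.*

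Thus every increasing function of the connectivity relation, such as the size of the largest tree, is stochastically increasing in $m$. The same holds as a function of $\beta$ for the arboreal gas on the complete graph [BCHS21], in which a forest with $m$ edges has weight $\beta^m$. Indeed, its number of edges is stochastically increasing in $\beta$, and given this number the forest is uniform.

### 1.3 Perspectives

Our results leave two questions unanswered.

**Problem 1.** *For which $\alpha\in(-8,-1)$ is $\mathbf w^\alpha$ fragmentable?*

The value $-1$ is where log-convexity stops. We do not claim that it is the true threshold.

**Problem 2.** *Can the forests themselves be coupled so that $F(n,m)\subset F(n,m+1)$?*

Theorem 4 is necessary for such a coupling, but it does not control the edges inside the trees.

### 1.4 Organization of the paper

Section 2 reduces fragmentability to three conditions on the weights. Section 3 checks them under the hypotheses of Theorem 3. Section 4 checks them for $0<\alpha<1$ and proves Theorems 1 and 2. Section 5 treats forests.

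## 2 Merging the parts of random compositions

Throughout the paper we write
$$\rho_k(n)=\frac{Z_{n,k+1}}{Z_{n,k}},\qquad n\ge k\ge1 .$$
Thus $\rho_k(k)=0$, and $\rho_k(n)>0$ for $n>k$. We call the sequence $\rho_k$ *unimodal* if there are no $r_1<r_2<r_3$ with $\rho_k(r_2)<\min\{\rho_k(r_1),\rho_k(r_3)\}$.

### 2.1 The model

**Biases.** A *bias* is an affine function $\chi(j)=Aj+B$ with $A\ge0$ and $A+B>0$. Given a bias, we put
$$v_j=\chi(j)w_j,\qquad d_{n,k}=An+Bk .$$
For every partition of $[n]$ into $k$ blocks, the sum of $\chi$ over the block sizes equals $d_{n,k}$. In particular $d_{n,k}>0$ for $1\le k\le n$.

**Random compositions.** Sample a partition from $\mathbf P_{n,k}$. Draw its blocks one after the other without replacement, with probabilities proportional to the value of $\chi$ at their sizes. Let $\mathbf Q_{n,k}$ be the law of the resulting list of sizes, which is a composition of $n$ into $k$ parts.

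**Lemma 2.1.** *Under $\mathbf Q_{n,k}$, the first part equals $j$ with probability*
$$\mu_{n,k}(j)=\frac{v_j\,Z_{n-j,k-1}}{d_{n,k}\,Z_{n,k}} .$$
*If $k\ge2$, then given this event the remaining parts have law $\mathbf Q_{n-j,k-1}$.*

*Proof.* A given subset of size $j$ is a block with probability $\binom nj^{-1}w_jZ_{n-j,k-1}/Z_{n,k}$. Given that it is, the other blocks form a Gibbs partition of its complement into $k-1$ blocks. The subset is then drawn first with probability $\chi(j)/d_{n,k}$, whatever the other blocks are. Summing over subsets gives both claims. ∎

Say that a pair $(n,k)$ with $1\le k<n$ is *mergeable* if $\mathbf Q_{n,k+1}$ and $\mathbf Q_{n,k}$ can be coupled so that the second composition arises from the first by merging two adjacent parts.

**Lemma 2.2.** *If all pairs are mergeable, then $\mathbf w$ is fragmentable.*

*Proof.* Take the two coupled compositions, and use each of them to cut the same independent uniform ordering of $[n]$ into consecutive segments. Each resulting partition is uniform given its block sizes, so the two have laws $\mathbf P_{n,k+1}$ and $\mathbf P_{n,k}$. The first refines the second. The conditional laws of these couplings, for $1\le k<n$, are the transition kernels of the required chain. ∎

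### 2.2 Key lemma

The next statement takes the place of the one-dimensional coupling lemma of [LW04; Fle24]. It is a sign argument in the spirit of Kaluza's theorem on log-convex sequences [Kal28].

**Lemma 2.3 (Key lemma).** *Let $J\ge2$, and let $R(1),\dots,R(J-1)>0$. Let $K(a,j)\ge0$, $1\le a<j\le J$, be non-increasing in $j$ for each $a$. Suppose that real numbers $g(1),\dots,g(J-1)$ and $F(1),\dots,F(J)$ satisfy*
$$R(j)g(j)=F(j)+\sum_{a<j}K(a,j)g(a),\qquad 1\le j\le J,\tag{2.1}$$
*where the left-hand side is $0$ for $j=J$. Suppose also that*
$$F(i)<0\quad\Longrightarrow\quad F(j)\le F(i)\ \text{ for all } j\ge i.\tag{2.2}$$
*Then $g\ge0$.*

*Proof.* Suppose not, and let $i$ be the first index with $g(i)<0$. Equation (2.1) at $i$ gives $F(i)<0$. If $j>i$ and $g$ is negative on $\{i,\dots,j-1\}$, then
$$F(j)+\sum_{a<j}K(a,j)g(a)\le F(i)+\sum_{a<i}K(a,i)g(a)=R(i)g(i)<0 .$$
By induction, the right-hand side of (2.1) is negative for all $j\ge i$. This is impossible for $j=J$. ∎

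### 2.3 A sufficient set of inequalities

Write $(v*v)_j=\sum_{a=1}^{j-1}v_av_{j-a}$.

**Proposition 2.4.** *The sequence $\mathbf w$ is fragmentable if, for some bias, the following three conditions hold.*

* **(A)** *The sequence $(v_j)$ is log-convex.*
* **(B)** *The ratio $(v*v)_j/v_j$ is non-decreasing in $j$.*
* **(C)** *Either every $\rho_k$ is non-decreasing; or $B\le0$, every $\rho_k$ is unimodal, and*
$$\rho_k(n)\le\max\{\rho_{k-1}(n-1),\rho_{k-1}(n)\},\qquad 2\le k<n.\tag{2.3}$$

*Proof.* We show by induction on $k$ that all pairs $(n,k)$ are mergeable. The case $k=1$ is trivial. Let $2\le k<n$ and $J=n-k+1$.

*The construction.* Sample a composition from $\mathbf Q_{n,k+1}$, and let $a\le J-1$ be its first part. With a probability $p(a)$ to be chosen, merge the first two parts. Otherwise keep the first part, and merge two of the other parts using the coupling for the pair $(n-a,k-1)$.

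Condition on $a$, on the alternative chosen, and on the first part $j$ of the new composition. By Lemma 2.1 and the induction hypothesis, the remaining parts have law $\mathbf Q_{n-j,k-1}$. The new composition therefore has law $\mathbf Q_{n,k}$ as soon as
$$\mu_{n,k+1}(j)\bigl(1-p(j)\bigr)+\sum_{a<j}\mu_{n,k+1}(a)\,p(a)\,\mu_{n-a,k}(j-a)=\mu_{n,k}(j)\tag{2.4}$$
for $1\le j\le J$. For $j=J$ the first term is absent.

The equations with $j<J$ determine real numbers $p(1),\dots,p(J-1)$ recursively. For any real $p$, each side of (2.4) sums to $1$ over $1\le j\le J$. Hence the equation with $j=J$ holds too. It remains to show that $0\le p\le1$.

Dividing (2.4) by $v_jZ_{n-j,k-1}/(d_{n,k+1}Z_{n,k+1})$ turns it into
$$R(j)\bigl(1-p(j)\bigr)+\sum_{a<j}K(a,j)p(a)=c,\tag{2.5}$$
where
$$R(j)=\rho_{k-1}(n-j),\qquad K(a,j)=\frac{v_av_{j-a}}{d_{n-a,k}\,v_j},\qquad c=\frac{d_{n,k+1}}{d_{n,k}}\,\rho_k(n).$$
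We have $R(j)>0$ for $j<J$, and $R(J)=0$. By (A), $K(a,j)$ is non-increasing in $j$.

*The lower bound.* Equation (2.5) is (2.1) with $g=p$ and $F=R-c$. Under the first alternative in (C), $F$ is non-increasing, so (2.2) holds.

Under the second alternative, $c\le\rho_k(n)$. If $F(i)<0$, then (2.3) gives an $r\in\{n-1,n\}$ with $\rho_{k-1}(r)\ge c>\rho_{k-1}(n-i)$. Necessarily $r>n-i$. Unimodality then gives $\rho_{k-1}(n-j)\le\rho_{k-1}(n-i)$ for $j\ge i$, which is (2.2). In both cases Lemma 2.3 yields $p\ge0$.

*The upper bound.* Equation (2.5) is also (2.1) with $g=1-p$ and $F=c-\kappa$, where $\kappa(j)=\sum_{a<j}K(a,j)$. It is enough to show that $\kappa$ is non-decreasing.

The function $a\mapsto1/d_{n-a,k}$ is positive and non-decreasing on $\{1,\dots,J-1\}$. So $\kappa$ is a non-negative combination of the functions
$$\kappa_s(j)=\sum_{s\le a<j}\frac{v_av_{j-a}}{v_j},\qquad s\ge1 .$$
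We have $\kappa_s(j)=0$ for $j\le s$, while for $j\ge s$,
$$\kappa_s(j)=\frac{(v*v)_j}{v_j}-\sum_{a<s}\frac{v_av_{j-a}}{v_j}.$$
This is non-decreasing by (A) and (B). Lemma 2.3 yields $p\le1$, and Lemma 2.2 finishes the proof. ∎

## 3 Fragmenting Gibbs partitions I: monotone ratios

### 3.1 Checking the inequalities

The monotonicity of every $\rho_k$ is total positivity of order 2 for the array $(Z_{n,k})$. It propagates by the classical Cauchy–Binet argument, which is also used in [Fle24, Section 3.4].

**Lemma 3.1.** *If $u_j=jw_j$ is log-concave, then every $\rho_k$ is non-decreasing.*

*Proof.* For $0\le m<n$ put
$$\Delta_k(m,n)=Z_{m,k}Z_{n,k+1}-Z_{n,k}Z_{m,k+1}.$$
We prove $\Delta_k\ge0$ by induction on $k\ge0$. For $k=0$ it holds because $Z_{n,0}=0$.

Set $u_j=0$ for $j\le0$. Differentiating $W^{k+1}$ gives $nZ_{n,k+1}=\sum_iu_{n-i}Z_{i,k}$. Consequently
$$mn\,\Delta_{k+1}(m,n)=\sum_{i<i'}\bigl(u_{m-i}u_{n-i'}-u_{m-i'}u_{n-i}\bigr)\,\Delta_k(i,i').$$
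The brackets are non-negative by log-concavity. Since also $\Delta_{k+1}(0,n)=0$, the induction is complete. ∎

### 3.2 Proof of Theorem 3

Take the bias $\chi=1$, so that $v=w$. Condition (A) is assumed, and Lemma 3.1 gives (C). It also gives (B), because $(w*w)_j/w_j=2\rho_1(j)$. Proposition 2.4 applies. ∎

## 4 Fragmenting Gibbs partitions II: the stable case

For $\alpha>1/2$ the ratios are no longer monotone, and we need the second alternative in (C).

### 4.1 Checking the inequalities

Fix $\alpha\in(0,1)$ and $\mathbf w=\mathbf w^\alpha$, and let $S(n,k)=n!\,Z_{n,k}$. Adding the element $n+1$ to a block of size $j$ multiplies the weight of a partition by $j-\alpha$. Hence
$$S(n+1,k)=(n-\alpha k)S(n,k)+S(n,k-1).\tag{4.1}$$

**Lemma 4.1.** *Every $\rho_k$ is unimodal.*

*Proof.* For $0\le k<n$, let $y_{n,k}=S(n,k)/S(n,k+1)$. Thus $y_{n,0}=0$, and $y_{n,k}=1/\rho_k(n)$ for $k\geq1$. For $1\le k<n$, define
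$$D_{n,k}=y_{n,k}-y_{n,k-1}-\alpha,\qquad t_{n,k}=\frac{y_{n,k}}{n-\alpha(k+1)+y_{n,k}}\in(0,1).$$
By (4.1),
$$y_{n+1,k}=y_{n,k}-t_{n,k}D_{n,k}\quad(1\le k<n),\qquad y_{n+1,n}=n-\alpha n+y_{n,n-1}.\tag{4.2}$$
Extend the notation by $D_{n,n}=n-\alpha(n+1)$ and $t_{n,n}=t_{n,0}=D_{n,0}=0$. Then (4.2) gives
$$D_{n+1,k}=(1-t_{n,k})D_{n,k}+t_{n,k-1}D_{n,k-1},\qquad1\le k\le n.\tag{4.3}$$

We claim that $\{k\in[n]:D_{n,k}\le0\}=\{1,\dots,b_n\}$ for a non-decreasing sequence $b_n\ge0$. For $n=1$ the set clearly has this form. Assume that it does for $n$. By (4.3), we have $D_{n+1,k}\le0$ for $k\le b_n$, and $D_{n+1,k}>0$ for $b_n+2\le k\le n$. If $b_n<n$, we also have $D_{n+1,n+1}>D_{n,n}>0$. Only the sign at $k=b_n+1$ is undetermined, so the claim holds with $b_{n+1}\in\{b_n,b_n+1\}$.

For fixed $k$, therefore, once $D_{n,k}$ is non-positive it remains so as $n$ grows. By (4.2), the sequence $\rho_k$ increases until that happens and is non-increasing afterwards. ∎

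The next lemma says that the probability for $\{n\}$ to be a block increases with $k$. This also follows from the coupling of least elements in [GMS08]. Here is a direct proof.

**Lemma 4.2.** *For $2\le k<n$ we have $\rho_k(n)\le\rho_{k-1}(n-1)$.*

*Proof.* Let $s_{n,k}=S(n-1,k-1)/S(n,k)\in[0,1]$. The assertion is that $s_{n,k+1}\ge s_{n,k}$. We prove by induction on $n\ge2$ the stronger bound
$$s_{n,k+1}\ge\gamma_{n,k}\,s_{n,k},\qquad\gamma_{n,k}=1+\frac{1-\alpha}{n-1-\alpha k},\qquad1\le k<n.\tag{4.4}$$
It is trivial for $k=1$, since $s_{n,1}=0$. This covers $n=2$.

Assume (4.4) for some $n$. By (4.1), for $1\le k<n$,
$$\frac1{s_{n+1,k+1}}=1+\bigl(n-\alpha(k+1)\bigr)\frac{S(n,k+1)}{S(n,k)}=1+\frac{\gamma_{n,k}(1-s_{n,k})}{s_{n,k+1}} .$$
By (4.4), the right-hand side is at most $1/s_{n,k}$ and at least $\gamma_{n,k}/s_{n,k+1}$. Together with $s_{n+1,n+1}=s_{n,n}=1$, these two bounds give, for $2\le k\le n$,
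$$s_{n+1,k+1}\ge s_{n,k}\ge\gamma_{n,k-1}\,s_{n+1,k}\ge\gamma_{n+1,k}\,s_{n+1,k}.$$
The last step uses $n-1-\alpha(k-1)\le n-\alpha k$. ∎

### 4.2 Proof of Theorem 1

**The range $-1\le\alpha\le0$.** The ratio $w_{j+1}/w_j=(j-\alpha)/(j+1)$ is non-decreasing. The ratio $(j+1)w_{j+1}/(jw_j)=(j-\alpha)/j$ is non-increasing. So Theorem 3 applies.

**The range $0<\alpha<1$.** Take the bias $\chi(j)=j-\alpha$. Then $v_j=(1-\alpha)_j/j!$, so $v_{j+1}/v_j=1-\alpha/(j+1)$ and (A) holds. Squaring the series $\sum_{j\ge1}v_jz^j=(1-z)^{\alpha-1}-1$ gives
$$\frac{(v*v)_j}{v_j}=\frac{(2-2\alpha)_j}{(1-\alpha)_j}-2,$$
which increases with $j$. This is (B). Lemmas 4.1 and 4.2 give (C), and Proposition 2.4 applies.

**The range $\alpha\le-8$.** Put $\gamma=-\alpha$. Then $W(z)=((1-z)^{-\gamma}-1)/\gamma$, so for fixed $k$,
$$Z_{n,k}\sim\frac{n^{k\gamma-1}}{k!\,\gamma^k\,\Gamma(k\gamma)},\qquad n\to\infty .$$
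In a fragmentation of $[2m]$, if both blocks of $\Pi_2$ have size $m$, then $\Pi_3$ has a block of size $m$. These events have probabilities $w_m^2/(2Z_{2m,2})$ and $w_mZ_{m,2}/Z_{2m,3}$. The ratio of the second to the first must therefore be at least $1$. However, as $m\to\infty$ it tends to
$$\frac{3\,\Gamma(\gamma)\Gamma(3\gamma)}{2^\gamma\,\Gamma(2\gamma)^2}\le2\sqrt3\,\Bigl(\frac{27}{32}\Bigr)^{\gamma}e^{1/(9\gamma)}<0.91 .$$
Here we used $\gamma\ge8$ and Stirling's bounds $1<\Gamma(x)/(\sqrt{2\pi}\,x^{x-1/2}e^{-x})<e^{1/(12x)}$. So no fragmentation of $[2m]$ exists for large $m$. ∎

### 4.3 Proof of Theorem 2

For each $n$, let $(\Pi_{n,k})_{1\le k\le n}$ be a chain given by Theorem 1. Independently of it, take independent variables $N_n^\ell$, indexed by the rationals $\ell>0$, where $N_n^\ell$ is distributed as the number of blocks of the restriction to $[n]$ under $\mathbf{PK}_{\alpha,\ell}$. Let $\Pi^{(n)}(\ell)$ be $\Pi_{n,N_n^\ell}$, completed by singletons to a partition of $\mathbb N$.

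By fact 1 of Section 1.2, the restriction of $\Pi^{(n)}(\ell)$ to $[n]$ has the law prescribed by $\mathbf{PK}_{\alpha,\ell}$. By fact 2, for $\ell<\ell'$ we have $\Pi^{(n)}(\ell)\succeq\Pi^{(n)}(\ell')$ with probability tending to $1$.

The space of partitions of $\mathbb N$ is compact and metrizable, and the relation $\succeq$ is closed. Any subsequential limit in law is thus a refining family $(\Pi(\ell))$, indexed by the rationals, with the right marginals.

For irrational $\ell$, define $\Pi(\ell)$ as the limit of $\Pi(\ell')$ along rationals $\ell'\downarrow\ell$. The limit exists because the restrictions to each finite set are monotone, hence eventually constant. It has the right law by fact 3, and the extended family is still refining.

Finally, the mixing densities in fact 4 have monotone likelihood ratios in $\theta$. They can therefore be realized by a non-decreasing family $(L_\theta)_{\theta>-\alpha}$, independent of $\Pi$. The process $(\Pi(L_\theta))_{\theta>-\alpha}$ is the required coupling of Pitman–Yor partitions. ∎

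## 5 Application to uniform random forests

By Cayley's formula, the components of $F(n,n-k)$ have law $\mathbf P_{n,k}$ for the weights $w_j=j^{j-2}/j!$, which we fix from now on. The main task is to prove unimodality of $\rho_k$. In place of (4.1), we count sign changes along the branch cut of $W$.

### 5.1 The tree function on its cut

Let $T(z)=\sum_{j\ge1}j^{j-1}z^j/j!$. We use the classical identities
$$Te^{-T}=z,\qquad W=T-T^2/2,\qquad zW'=T,$$
and the following facts on the principal branch of the Lambert function [Cor+96]. The function $T$ extends analytically to $\mathbb C\setminus[1/e,\infty)$, is continuous up to each side of the cut, and is $O(\log|z|)$ at infinity. At the point $z=e^\tau+i0$ of the upper side,
$$T=\varphi\cot\varphi+i\varphi,$$
where $\varphi$ increases from $0$ to $\pi$ as $\tau$ increases from $-1$ to $\infty$.

Along the cut, set
$$x=1-\varphi\cot\varphi,\qquad t=|T|^2=\frac{\varphi^2}{\sin^2\varphi},\qquad y=|2-T|^2=t+4x .$$
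The expansions
$$x=2\sum_{i\ge1}\zeta(2i)(\varphi/\pi)^{2i},\qquad t=1+2\sum_{i\ge1}(2i-1)\zeta(2i)(\varphi/\pi)^{2i}$$
show that $x,t,y$ are increasing in $\varphi$, and that $t-1\ge x>0$.

**Lemma 5.1.** *Both $t$ and $x^2$ are convex functions of $y$.*

*Proof.* Let $M=t+x-1\ge2x$. We have $dx/d\varphi=M/\varphi$ and $dt/d\varphi=2tx/\varphi$. With primes denoting derivatives in $x$, this gives $t'=2tx/M$. Therefore
$$\Bigl(\frac2{t'}\Bigr)'=\Bigl(\frac1x+\frac{1-1/x}{t}\Bigr)'=-\frac{t-1}{tx^2}+\frac{2(1-x)}{tM}\le-\frac1{tx}+\frac1{tx}=0 .$$
So $t'$ is non-decreasing, and so is $dt/dy=t'/(t'+4)$.

Next, $d(x^2)/dy=2x/(t'+4)$ is the reciprocal of $t/M+2/x$, whose derivative is
$$\frac{t'(x-1)-t}{M^2}-\frac2{x^2}.\tag{5.1}$$
This is negative for $x\le1$. For $x>1$ we have $\varphi>\pi/2$, and $M=x(x-1)+\varphi^2$ is at least each of $x(x-1)$, $t$ and $x^2/2$. Hence $t'(x-1)\le2t$, and the first term of (5.1) is at most $t/M^2\le1/M\le2/x^2$. Thus $d(x^2)/dy$ is non-decreasing. ∎

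### 5.2 Checking the inequalities

Fix $k\ge1$ and $c>0$, and let $f=W^k(W-c)$.

**Lemma 5.2.** *The function $\tau\mapsto\operatorname{Im}f(e^\tau+i0)$ is not identically zero, and changes sign at most $k+1$ times on $(-1,\infty)$.*

*Proof.* On the cut we have $\operatorname{Im}W=\varphi x>0$. So $\operatorname{Im}f$ has the sign of $\sin\Theta$, where
$$\Theta=k\arg W+\arg(W-c)\in(0,(k+1)\pi)$$
and both arguments are taken in $(0,\pi)$. We must count the crossings of the levels $\pi,2\pi,\dots,k\pi$ by the real-analytic function $\Theta$.

Put $C=2c$. Since $dW/d\tau=T$, $\operatorname{Im}(T\overline W)=t\varphi/2$ and $|W|^2=ty/4$, we have
$$\frac{d\arg W}{d\tau}=\frac{2\varphi}y>0,\qquad\frac{d\arg(W-c)}{d\tau}=\frac{2\varphi\,(t-C)}{|2W-C|^2}.\tag{5.2}$$
In particular $\Theta$ is not constant. If $C\le1$, then $\Theta$ is increasing and there are at most $k$ crossings. Assume from now on that $C>1$.

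From $\operatorname{Re}(2W)=t+2x(1-x)$ we get $|2W-C|^2=(C-t)(C-y)+4Cx^2$. By (5.2), the inequality $d\Theta/d\tau<0$ is therefore equivalent to
$$4kCx^2<(C-t)\bigl((k+1)y-kC\bigr).\tag{5.3}$$
The two factors on the right cannot both be negative, because $y>t$. So (5.3) forces both to be positive, which restricts $y$ to an interval. There, by Lemma 5.1, the first factor is decreasing and concave in $y$, and the second is increasing and affine. Their product is concave. The left-hand side is convex, again by Lemma 5.1. Hence (5.3) defines an interval.

Thus $\Theta$ is increasing, decreasing and increasing on three successive intervals, the first two of which may be empty. Since $\arg W$ increases, we also have $\Theta(\tau)-\Theta(\tau')<\pi$ for $\tau<\tau'$. So at most one level is crossed downwards. That level is crossed at most three times, and every other level at most once.

Finally, $W\to1/2<c$ as $\tau\downarrow-1$, so $\Theta$ starts from the value $\pi$. If the first interval is empty, no level is crossed downwards, and there are at most $k$ crossings. Otherwise $\Theta$ initially lies above $\pi$. The level $\pi$ is then crossed only if it is the exceptional level, and in that case at most twice. The total is at most $(k-1)+2$. ∎

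**Proposition 5.3.** *Every $\rho_k$ is unimodal.*

*Proof.*ontracting Cauchy's contour onto the cut shows that $[z^r]f=a(r)$ for integers $r\ge1$, where
$$a(r)=\frac1\pi\int_{-1}^\infty\operatorname{Im}f(e^\tau+i0)\,e^{-r\tau}\,d\tau .$$
The integral converges for all real $r>0$, since $f$ grows at most polynomially in $\tau$. By Descartes' rule for Laplace transforms [PS76, Part V, Chapter 1], such a transform has no more real zeros than its non-zero integrand has sign changes. By Lemma 5.2, the function $a$ has at most $k+1$ zeros in $(0,\infty)$.

It vanishes at $r=1,\dots,k-1$, because $f=O(z^k)$. For integers $r\ge k$,
$$a(r)=k!\,Z_{r,k}\bigl((k+1)\rho_k(r)-c\bigr).$$
Suppose that $r_1<r_2<r_3$ violate unimodality, and choose $c$ with
$$\rho_k(r_2)<\frac c{k+1}<\min\{\rho_k(r_1),\rho_k(r_3)\}.$$
Since $\rho_k(k)=0$, the signs of $a$ at $k<r_1<r_2<r_3$ are $-,+,-,+$. This gives three further zeros, hence $k+2$ in all, a contradiction. ∎

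Reading sign changes from the argument of a function on its cut is an idea also used in Kwaśnicki's work on bell-shaped functions [Kwa20].

### 5.3 Proof of Theorem 4

Take the bias $\chi(j)=j$, so that $v_j=j^{j-1}/j!$. The ratio
$$\frac{v_{j+1}}{v_j}=\Bigl(1+\frac1j\Bigr)^j\frac j{j+1}$$
is increasing, which is (A). The identity $T^2=2(T-W)$ gives $(v*v)_j/v_j=2(1-1/j)$, which is (B).

For every finite graph, the numbers of acyclic edge sets of size $m$ form a log-concave sequence in $m$ [Len13; AHK18]. For the complete graph on $[n]$, this says that $\rho_k(n)\le\rho_{k-1}(n)$ for $2\le k<n$. Together with Proposition 5.3, it gives (C).

By Proposition 2.4, $\mathbf w$ is fragmentable. The time reversal of the fragmentation is the chain of Theorem 4. ∎
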